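\documentclass[a4paper]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\uTR}{\underline{\TR}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PgcSp}{\mathrm{PgcSp}}
\newcommand{\QSp}{\Sp^{\mathbb{Z}}_{\mathrm{qfgen}}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\tate}{\mathrm{t}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\tP}{\widetilde{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
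\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}

\title{Polygonic spectra and TR with nonconnective coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krause, McCandless, and Nikolaus proved that a uniformly bounded below polygonic spectrum $Y$ is recovered from $\uTR(Y)$ by taking geometric fixedpoints. We determine exactly how fast the connectivity of $Y_n$ may decrease. The conclusion holds for all $Y$ with $(-f(n))$-connective $Y_n$ precisely if, for every $d$, the sums $\sum_{a \geq 1} f(dp^a)p^{1-a}$ are bounded as $p$ ranges over the primes. In this range $\uTR$ is an equivalence onto an $\infty$-category of $\HH\Z$-local quasifinitely genuine $\Z$-spectra. With coefficients in a finite $p$-local spectrum of type $h$, the exact condition is the convergence of $\sum_{a} f(dp^a)p^{-(h+1)a}$.

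We prove that the geometric fixedpoints of $\uTR(R,M)$ agree with $\THH(R, M^{\otimes_R n})$ after profinite completion for every bounded below bimodule over a connective ring spectrum, and for every dg bimodule over a dg ring. The completion cannot be omitted, even for $p$-local ring spectra.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
This paper determines how far the comparison between polygonic spectra and quasifinitely genuine $\Z$-spectra extends beyond uniformly bounded below objects. To explain the question, recall from Krause--McCandless--Nikolaus~\cite{KMN23} that a polygonic spectrum $Y$ is a family of spectra $Y_n$ with $C_n$-action, for $n \geq 1$, together with $C_n$-equivariant maps $Y_n \to Y_{pn}^{\tate C_p}$. The main example is $Y_n = \THH(R, M^{\otimes_R n})$ for a bimodule $M$ over an $\E_1$-ring $R$. Following Kaledin~\cite{Kal14}, they also introduce the $\infty$-category $\QSp$ of quasifinitely genuine $\Z$-spectra, which are spectral Mackey functors for $\Z$ with certain infinite sums of transfers. They construct an adjunction
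\[
	\LL : \QSp \rightleftarrows \PgcSp : \uTR, \qquad (\LL X)_n = X^{\Phi n\Z}, \qquad \uTR(Y)^{\Z} = \TR(Y),
\]
and prove that it is an equivalence on uniformly bounded below objects~\cite[Theorem 5.4]{KMN23}. This gives their main result~\cite[Theorem C']{KMN23}, that $\uTR(R,M)^{\Phi n\Z} \simeq \THH(R, M^{\otimes_R n})$ for connective $R$ and $M$. The earlier comparisons of Kaledin~\cite{Kal14} for chain complexes and of Antieau--Nikolaus~\cite{AN21} for $p$-typical cyclotomic spectra also assume a lower bound.

\subsection{The range of the comparison}
A uniform lower bound already fails for $M = \Sigma^{-1}R$, although each term of the polygonic spectrum is bounded below if $R$ is connective. We therefore let the bound depend on the degree.

\begin{definition}
For a function $f : \Z_{>0} \to \Z_{\geq 0}$, let $\PgcSp_{\geq -f}$ be the full subcategory of polygonic spectra $Y$ such that $Y_n$ is $(-f(n))$-connective for every $n$. We say that $Y$ is degreewise bounded below if it lies in $\PgcSp_{\geq -f}$ for some $f$.
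\end{definition}

An object $X$ of $\QSp$ is $\HH\Z$-local if $\map(A,X) \simeq 0$ for every $A \in \QSp$ with $\HH\Z \otimes A \simeq 0$. Uniformly bounded below objects are $\HH\Z$-local (cf. Lemma~\ref{lem:local}). Our main result is the following.

\begin{maintheorem} \label{thm:A}
For a function $f : \Z_{>0} \to \Z_{\geq 0}$, the following are equivalent.
\begin{enumerate}
	\item The counit $\uTR(Y)^{\Phi n\Z} \to Y_n$ is an equivalence for all $Y \in \PgcSp_{\geq -f}$ and all $n \geq 1$.
	\item The adjunction $\LL \dashv \uTR$ restricts to an equivalence of $\infty$-categories
	\[
		\{ X \in \QSp \mid X \text{ is $\HH\Z$-local and } \LL X \in \PgcSp_{\geq -f} \} \simeq \PgcSp_{\geq -f}.
	\]
	\item For every $d \geq 1$, we have
	\[
		\sup_{p \text{ prime}} \ \sum_{a \geq 1} \frac{f(dp^a)}{p^{a-1}} < \infty.
	\]
\end{enumerate}
\end{maintheorem}

\begin{example}
Condition (3) holds if $f(n)$ is the number of divisors of $n$. Let $\mathrm{rad}(n)$ be the product of the primes dividing $n$. Then (3) holds for $f(n) = \lfloor (n/\mathrm{rad}(n))^{\theta} \rfloor$ precisely if $\theta < 1$. It fails for every $f$ which is unbounded on the primes.
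\end{example}

\subsection{Completions}
The range becomes larger after completion at a prime, and it grows further with the chromatic type of the coefficients.

\begin{maintheorem} \label{thm:B}
Let $F$ be a finite $p$-local spectrum of type $h \geq 0$. The counit $\LL\uTR(Y \otimes F) \to Y \otimes F$ is an equivalence for all $Y \in \PgcSp_{\geq -f}$ if and only if
\[
	\sum_{a \geq 1} \frac{f(dp^a)}{p^{(h+1)a}} < \infty \qquad \text{for every } d \geq 1.
\]
\end{maintheorem}

Take $F = \S/p$ for all $p$. If $f(n) = O(n^{2-\varepsilon})$ for some $\varepsilon > 0$, then the counit is a profinite equivalence on $\PgcSp_{\geq -f}$, so $\uTR$ is fully faithful on the profinitely complete objects of $\PgcSp_{\geq -f}$. For $f(n) = n^2$, the counit need not be a profinite equivalence.

\subsection{THH with nonconnective coefficients}
Bounded below bimodules give linear functions $f$, which satisfy the condition of Theorem~\ref{thm:B} for $h = 1$ and violate it for $h = 0$. Both facts are visible on topological Hochschild homology.

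\begin{maintheorem} \label{thm:C}
Let $R$ be an $\E_1$-ring and let $M$ be an $R$-bimodule. The counit
\[
	\uTR(R,M)^{\Phi n\Z} \to \THH(R, M^{\otimes_R n})
\]
is an equivalence after profinite completion, for every $n \geq 1$, in each of the following cases:
\begin{enumerate}
	\item $R$ is connective and $M$ is bounded below;
	\item $R$ is an arbitrary $\E_1$-$\Z$-algebra and $M$ is an arbitrary $R \otimes_{\Z} R^{\mathrm{op}}$-module.
\end{enumerate}
If $R = \S$ or $R = \S_{(p)}$ and $M = \Sigma^{-2}R$, then the uncompleted map for $n=1$ is not surjective on $\pi_{-2}$.
\end{maintheorem}

\subsection{Euler classes}
We close the introduction with the strategy of the proof, which uses the theorem of~\cite{KMN23} as an input. In~\textsection\ref{sec:geometric}, we write $\uTR(Y)^{\Phi\Z}$ as a telescope and reduce to polygonic spectra supported on prime powers. At a prime $p$, the telescope inverts the Euler class $e$ of a character of order $p$. We can make $Y$ connective by tensoring with the sphere of an infinite-dimensional representation $V$. The problem is then to decide whether the Euler class of $V$ divides a power of $e$, with one exponent serving for all the groups $C_{p^n}$. We prove such divisibilities in~\textsection\ref{sec:euler}, by combining Adams vanishing lines~\cite{HS98,HPS99} with Kuhn's Tate vanishing theorem~\cite{Kuh04}. In~\textsection\ref{sec:range}, we apply them and use Morava $E$-theory to show that they are optimal. The essential image of $\uTR$ is identified in~\textsection\ref{sec:image}, and Theorem~\ref{thm:C} is proved in~\textsection\ref{sec:THH}.

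For $h = 0$, the divisibility problem is a stable form of the Borsuk--Ulam problem for cyclic $p$-groups studied by Stolz~\cite{Sto89}, Meyer~\cite{Mey98}, and Crabb~\cite{Cra22}. Our lower bound adapts the $K$-theoretic Euler class argument of that literature. Related periodicity phenomena for a fixed group are studied by Burklund--Hausmann--Levy--Meier~\cite{BHLM26}. We do not use the results of these four papers.

\section{Geometric fixedpoints of TR} \label{sec:geometric}
The goal of this section is a formula for $\uTR(Y)^{\Phi\Z}$ which needs no boundedness assumption. We use it to show that only the terms $Y_n$ with $n$ a prime power can obstruct the comparison in degree one.

\subsection{Recollections}
We write $\S$ for the unit of each stable symmetric monoidal $\infty$-category below. Colimits and tensor products in $\PgcSp$ are formed degreewise. So are products and sequential limits of diagrams which are uniformly bounded below in each degree, since the Tate construction preserves these (cf.~\cite[Proposition II.1.5]{NS18}). In particular, this applies to the $p$-completion of a degreewise bounded below object.

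A truncation set $T$ is a set of positive integers closed under taking divisors, such as the set $\langle n \rangle$ of divisors of $n$ or the set $\langle p^\infty \rangle$ of powers of $p$. We write $Y|_T$ for the result of replacing $Y_n$ by zero for $n \notin T$. The map $Y \to Y|_T$ is a smashing localization onto a full subcategory $\PgcSp_T$. Let $Y_{>1}$ be the fiber of $Y \to Y|_{\{1\}}$. By definition, $\TR(Y) = \map(\S, Y)$.

A $\Z$-set $I$ is quasifinite if its orbits are finite and it has finitely many orbits of each size. An object $X$ of $\QSp$ is a functor from spans of quasifinite $\Z$-sets to spectra such that $X(I)$ is the product of the values $X(\Z/n) = X^{n\Z}$ on the orbits of $I$. Put $P = \coprod_{p} \Z/p$, where $p$ ranges over the primes. Every quasifinite $\Z$-set without fixed points maps to $P$.

\begin{theorem}[Krause--McCandless--Nikolaus] \label{thm:KMN}
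The following assertions hold.
\begin{enumerate}
	\item $\PgcSp_T$ is the limit of the $\PgcSp_{T'}$ over the finite truncation sets $T' \subseteq T$. If $Y$ is bounded below and concentrated in degree $n$, then $\TR(Y) \simeq (Y_n)_{\h C_n}$.
	\item $\QSp$ is presentably symmetric monoidal and has a pointwise $t$-structure. The functor $\Sigma^\infty_+$ is symmetric monoidal. For quasifinite $I$, the object $\Sigma^\infty_+ I$ is self-dual and corepresents evaluation at $I$.
	\item For every $X \in \QSp$, there is a natural cofiber sequence
	\[
		\colim_{I} X(I) \to X^{\Z} \to X^{\Phi\Z},
	\]
	where the colimit is formed along the transfers over the quasifinite $\Z$-sets without fixed points. It is equivalent to the geometric realization $|X(P^{\times \bullet + 1})|$.
	\item The adjunction $\LL \dashv \uTR$ restricts to an equivalence on uniformly bounded below objects.
\end{enumerate}
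\end{theorem}

\begin{proof}
In~\cite{KMN23}, see Lemmas 2.12 and 3.14 for (1), Lemma 4.9, Proposition 4.12, and \textsection 4.2 for (2), Theorem 4.22 and Lemma 4.37 for (3), and Theorem 5.4 for (4).
\end{proof}

We need two formal complements. First, $\LL$ is symmetric monoidal. Indeed, the functors $(-)^{\Phi n\Z}$ are obtained by left Kan extension along the symmetric monoidal functors $I \mapsto I^{n\Z}$ on spans, and $(-)^{\Phi C_p} \to (-)^{\tate C_p}$ is a lax symmetric monoidal transformation. For a pointed $\Z$-space $B$, we have $(\LL\Sigma^\infty B)_n \simeq \Sigma^\infty B^{n\Z}$. Regarding finite $C_n$-sets as $\Z$-sets similarly induces symmetric monoidal colimit preserving functors
\begin{equation} \label{eq:inflate}
	\Sp^{C_n} \to \QSp \xrightarrow{\LL} \PgcSp
\end{equation}
on genuine $C_n$-spectra, which are compatible with suspension spectra.

Second, let $i_d^\star$ denote restriction to the subgroup $d\Z \cong \Z$, and let $(\sh_d Y)_n = Y_{dn}$. Then $\LL i_d^\star \simeq \sh_d \LL$. The functor $\LL$ also commutes with the left adjoints of $i_d^\star$ and $\sh_d$. This can be checked on the generators $\Sigma^\infty_+ \Z/n$, where both composites give $\LL\Sigma^\infty_+ \Z/dn$ (cf.~\cite[Example 2.28, Lemma 4.35, and Proposition 5.2]{KMN23}). Passing to right adjoints gives $i_d^\star \uTR \simeq \uTR\, \sh_d$, compatibly with the counits. Hence the counit of $Y$ in degree $d$ is the counit of $\sh_d Y$ in degree one.

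\subsection{A telescope formula}

\begin{notation}
Put $\Psi(Y) = \uTR(Y)^{\Phi\Z}$. Define $\tP$ and $\eta$ by the cofiber sequence
\[
	\Sigma^\infty_+ P \to \S \xrightarrow{\eta} \tP
\]
in $\QSp$. We use the same symbols for their images in $\PgcSp$. The object $\tP$ is dualizable, and $\eta$ is an equivalence in degree one.
\end{notation}

If $I$ has no fixed points, then $I \times P \to I$ has a section, so $\eta \otimes \Sigma^\infty_+ I$ is null.

\begin{lemma} \label{lem:telescope}
For every polygonic spectrum $Y$, the map $\Psi(Y) \to \Psi(Y \otimes \tP)$ is an equivalence, and
\[
	\Psi(Y) \simeq \colim_j \TR(Y \otimes \tP^{\otimes j}).
\]
The counit $\Psi(Y) \to Y_1$ sends a map $\S \to Y \otimes \tP^{\otimes j}$ to its component in degree one. The fiber of the counit is $\Psi(Y_{>1})$.
\end{lemma}

\begin{proof}
Let $X \in \QSp$. Apply Theorem~\ref{thm:KMN}(3) to $X \otimes \tP^{\otimes j}$ and take the colimit over $j$. The left hand term vanishes, since for each $I$ the transition maps of $(X \otimes \tP^{\otimes j})(I) \simeq (X \otimes \tP^{\otimes j} \otimes \Sigma^\infty_+ I)^{\Z}$ are null. The right hand terms are constant with value $X^{\Phi\Z}$. Thus $X^{\Phi\Z} \simeq \colim_j (X \otimes \tP^{\otimes j})^{\Z}$.

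Since $\LL$ is symmetric monoidal and $\tP$ is dualizable, we have $\uTR(Y) \otimes \tP \simeq \uTR(Y \otimes \tP)$. This gives the first two assertions. By adjunction, the composite $\TR(Y) \to \Psi(Y) \to Y_1$ is evaluation in degree one, and we apply this to each $Y \otimes \tP^{\otimes j}$. Finally, if $Y$ is concentrated in degree one, then $Y \otimes \tP \simeq Y$ and $\TR(Y) \simeq Y_1$, so the counit is an equivalence. This identifies the fiber in general.
\end{proof}

\begin{corollary} \label{cor:criterion}
Suppose that for some $j$, the map $Y \to Y \otimes \tP^{\otimes j}$ factors through a uniformly bounded below polygonic spectrum $W$ with $W_1 \simeq 0$. Then $\Psi(Y) \simeq 0$.
\end{corollary}

\begin{proof}
The equivalence $\Psi(Y) \to \Psi(Y \otimes \tP^{\otimes j})$ factors through $\Psi(W)$, which is zero by Theorem~\ref{thm:KMN}(4).
\end{proof}

\subsection{Reduction to prime powers}
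We use a version of Cartier's projector onto the $p$-typical Witt vectors.

\begin{construction} \label{con:projector}
Let $Q$ be a set of primes. Let $I_Q = \coprod_m \Z/m$, where $m > 1$ ranges over the squarefree integers with all prime factors in $Q$. Define $u_Q$ as the composite
\[
	\S[Q^{-1}] \to (\Sigma^\infty_+ I_Q)[Q^{-1}] \to (\Sigma^\infty_+ I_Q)[Q^{-1}] \to \S[Q^{-1}]
\]
in $\QSp$. The last map is the projection, the first is its dual, and the middle one multiplies the $m$th summand by $-\mu(m)/m$, where $\mu$ is the M\"obius function. The map $u_Q$ factors through the projection $(\Sigma^\infty_+ P)[Q^{-1}] \to \S[Q^{-1}]$. On geometric $n\Z$-fixedpoints it is multiplication by $-\sum \mu(m)$, summed over those $m$ as above which divide $n$. This number is $1$ if $n$ has a prime factor in $Q$, and $0$ otherwise.
\end{construction}

\begin{lemma} \label{lem:projector}
Suppose that the primes in $Q$ act invertibly on $Y \in \PgcSp$, and that $Y_n \simeq 0$ whenever $n$ has no prime factor in $Q$. Then $Y \to Y \otimes \tP$ is null.
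\end{lemma}

\begin{proof}
The map $u_Q$ induces a self-equivalence of $Y$, so $Y \otimes \Sigma^\infty_+ P \to Y$ has a section.
\end{proof}

\begin{proposition} \label{prop:reduction}
Let $Y$ be degreewise bounded below with $Y_1 \simeq 0$, and put $Y^{(p)} = (Y|_{\langle p^\infty \rangle})^{\wedge}_p$. Then $\Psi(Y) \to \Psi(\prod_p Y^{(p)})$ is an equivalence.
\end{proposition}

\begin{proof}
The fiber of $Y \to \prod_p Y^\wedge_p$ is rational and vanishes in degree one. It is annihilated by $\Psi$, by Corollary~\ref{cor:criterion} and Lemma~\ref{lem:projector} for the set of all primes. The fiber $N^{(p)}$ of $Y^\wedge_p \to Y^{(p)}$ is $p$-local and vanishes on the powers of $p$, so $N^{(p)} \to N^{(p)} \otimes \tP$ is null by Lemma~\ref{lem:projector}. As $\tP$ is dualizable, the same holds for $\prod_p N^{(p)}$, and $\Psi$ annihilates this product as well.
\end{proof}

\section{Divisibility of Euler classes} \label{sec:euler}
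In this section, we fix a prime $p$ and prove divisibility relations between Euler classes of $C_{p^n}$-representations which are uniform in $n$ (cf. Proposition~\ref{prop:divisibility}). All representations are complex. We write $e_U : \S \to S^U$ for the Euler class of $U$, and $S(U)$ for its unit sphere.

\begin{definition}
Let $U$ and $W$ be finite-dimensional representations of a compact Lie group $G$, and let $F$ be a finite $p$-local spectrum. We write $U \preceq_F W$ if $e_W \otimes F$ factors through $e_U \otimes F$ in genuine $G$-spectra.
\end{definition}

Equivalently, the composite $\Sigma^\infty_+ S(U) \to \S \to S^W \otimes \End(F)$ is null, where $\End(F) = DF \otimes F$. The relation $\preceq_F$ is transitive and is preserved by direct sums and by restriction along homomorphisms. We always have $0 \preceq_F W$.

\begin{notation}
Let $\chi$ be the standard character of the circle group $\T$. Let $\lambda(m)$ be the character of $\Z$ which sends $1$ to $e^{2\pi i/m}$. We abbreviate $\lambda_a = \lambda(p^a)$ and $e = e_{\lambda_1}$, and regard $\lambda_a$ as a character of $C_{p^n} = \Z/p^n$ for $n \geq a$. Thus $\lambda_{a+1}^p = \lambda_a$, and the power maps show that $\lambda_a \preceq_F \lambda_1$ for $a \geq 1$.
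\end{notation}

\subsection{The circle group}
We use the following form of the Adams vanishing line.

\begin{theorem}[Hopkins--Smith, Hopkins--Palmieri--Smith] \label{thm:line}
Let $A$ be a finite $p$-local spectrum of type $r \geq 1$. There is an integer $c \geq 0$ with the following property. If $W$ is a finite spectrum of dimension at most $w$, then every map $W \to A$ of mod $p$ Adams filtration at least $w/(2p^r - 2) + c$ is null.
\end{theorem}

\begin{proof}
By~\cite[\textsection 4]{HS98}, some finite spectrum of type $r$ has a vanishing line of slope $1/(2p^r-2)$ on its Adams $E_2$-page. The same line works after tensoring with any connective finite spectrum. The existence of such a uniform line on some finite page is a generic property~\cite[Theorem 1.3]{HPS99}, so it holds for $A$ by the thick subcategory theorem~\cite[Theorem 7]{HS98}. Apply this to $\pi_0(A \otimes DW)$, whose Adams filtration is separated.
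\end{proof}

\begin{lemma} \label{lem:circle}
Let $F$ be a finite $p$-local spectrum of type $r \geq 1$.
\begin{enumerate}
	\item There is an integer $c \geq 0$ such that $p^r k \chi \preceq_F (k+c)\chi^p$ for all $k \geq 0$.
	\item For every $k \geq 0$, there is an integer $b \geq 0$ such that $k\chi \preceq_F \chi^{p^b}$.
	\item If $p$ is odd, then $p\chi \preceq_{\S/p} \chi^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\T$ acts freely on $S(\ell\chi)$. Hence $\ell\chi \preceq_F j\chi^p$ holds precisely if the stable cohomotopy Euler class
\[
	(\mathbb{CP}^{\ell-1})^{-j\chi^p} \to \S
\]
becomes null in $\End(F)$. This Thom spectrum has dimension $2\ell - 2 - 2j$. For $j = 1$, the map is zero in mod $p$ cohomology, because $c_1(\chi^p) = pc_1(\chi)$. For general $j$, it factors by the Thom diagonal through the $j$th tensor power of that map, so it has Adams filtration at least $j$.

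For (1), take $c$ from Theorem~\ref{thm:line} for $A = \End(F)$. If $\ell = p^r k$ and $j = k+c$, then the dimension is at most $k(2p^r-2)$ and the filtration is at least $k+c$, so the map is null.

For (3), take $\ell = p$ and $j = 1$. The dimension is $2p-4$, and the fiber of $\S/p \to \HH\F_p$ is $(2p-3)$-connective. Hence the Euler class is null in $\S/p$. Since $p$ is odd, the unit of $\End(\S/p)$ factors through $\S/p$.

For (2), choose $s$ such that $p^s$ annihilates $F$. The $p^s$th power maps
\[
	S^{\chi} \to S^{\chi^{p^s}} \to S^{\chi^{p^{2s}}} \to \cdots
\]
preserve Euler classes. After tensoring with $\End(F)$ they are null on underlying spectra, so each of them annihilates all maps out of a free $\T$-cell. Since $S(k\chi)$ has $k$ free cells, a composite of $k$ of them annihilates all maps out of $\Sigma^\infty_+ S(k\chi)$. Thus $b = sk$ works.
\end{proof}

\subsection{Cyclic groups}
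The next lemma is a form of Nakayama's lemma. It allows us to pass from type $h+1$ to type $h$ at a cost which depends neither on the group nor on the representation.

\begin{lemma} \label{lem:nakayama}
Let $v : \Sigma^t F \to F$ be a self map of a finite $p$-local spectrum, and let $c, i \geq 0$. Suppose that $e^c \otimes v$ factors through $e^{c+i+1} \otimes \Sigma^t F$ in genuine $C_p$-spectra. Let $U$ be a finite sum of characters $\lambda_a$ of $C_{p^n}$ with $1 \leq a \leq n$. If $U \preceq_{F/v} i\lambda_1$, then $U \preceq_F (c+i)\lambda_1$.
\end{lemma}

\begin{proof}
Put $Z = \Sigma^\infty_+ S(U)$, and let $\theta_k$ be the composite $Z \to \S \to S^{k\lambda_1}$. Since $U \preceq_F (\dim U)\lambda_1$, there is a least $N$ such that $\theta_N \otimes F$ is null. The map $e^N \otimes Z$ is the composite of the diagonal of $Z$ with $\theta_N \otimes Z$, so $e^N \otimes Z \otimes F$ is null. It follows that $e^N \otimes x$ is null for every map $x$ out of $Z \otimes F$.

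By assumption, we can write $\theta_i \otimes F = (S^{i\lambda_1} \otimes v) \circ x$ with $x : Z \otimes F \to S^{i\lambda_1} \otimes \Sigma^t F$. Suppose that $N > c+i$. Then
\[
	\theta_{N-1} \otimes F = (S^{i\lambda_1} \otimes e^{N-1-i} \otimes v) \circ x.
\]
As $N-1-i \geq c$, the map $e^{N-1-i} \otimes v$ factors through $e^N \otimes \Sigma^t F$. Thus $\theta_{N-1} \otimes F$ factors through $e^N \otimes x$ and is null. This contradicts the choice of $N$.
\end{proof}

Let $F$ have type $h$, and choose a $v_h$-self map $v$ of $F$ by~\cite[Theorem 9]{HS98}, taking $v = p$ if $h = 0$. Then $A_v = DF \otimes F[v^{-1}]$ is the $T(h)$-localization of the $\E_1$-ring $\End(F)$. Kuhn's theorem~\cite{Kuh04} states that the Tate construction of a $T(h)$-local spectrum with an action of a finite group is $T(h)$-acyclic. A $T(h)$-acyclic $A_v$-module is zero, so for the trivial action we obtain
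\begin{equation} \label{eq:kuhn}
	\colim_c \, (S^{c\lambda_1} \otimes A_v)^{\h C_p} \simeq A_v^{\tate C_p} \simeq 0.
\end{equation}
For $h = 0$, this holds because $A_v$ is rational.

\begin{proposition} \label{prop:divisibility}
Let $m_1, m_2, \ldots$ be nonnegative integers, and consider the $C_{p^n}$-representations $V_n = \bigoplus_{a=1}^{n} m_a\lambda_a$.
\begin{enumerate}
	\item Let $F$ be a finite $p$-local spectrum of type $h \geq 0$. If $\sum_a m_a p^{-(h+1)a} < \infty$, then there is an integer $j$ such that $V_n \preceq_F j\lambda_1$ for all $n$.
	\item If $\sum_a m_a p^{1-a} \leq i$ for an integer $i \leq p-3$, then $V_n \preceq_{\S_{(p)}} (i+1)\lambda_1$ for all $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first prove (1). By~\eqref{eq:kuhn}, there is an integer $c$ such that $e^c$ vanishes in $\pi_0(S^{c\lambda_1} \otimes A_v)^{\h C_p}$. Restrict to the finite free $C_p$-complex $S((c+2)\lambda_1)$. By compactness, after replacing $v$ by a power, the map $e^c \otimes v$ vanishes on this complex. In other words, it factors through $e^{c+2} \otimes \Sigma^t F$, where $t$ is the degree of $v$. This is the hypothesis of Lemma~\ref{lem:nakayama} for $i = 1$.

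The spectrum $F' = F/v$ has type $h+1$. Put $q = p^{h+1}$, and let $c'$ be the constant of Lemma~\ref{lem:circle}(1) for $F'$. By Lemma~\ref{lem:circle}(2), there is an integer $b \geq 1$ with $(2c'+1)\lambda_b \preceq_{F'} \lambda_1$. Choose $a_0 \geq b$ such that $\sum_{a \geq a_0} m_a q^{b-a} \leq 1$. Put $m'_a = m_a$ for $a \geq a_0$ and $m'_a = 0$ for $a < a_0$. Define integers $k_a$ for $a \geq b$ by
\[
	k_b = 2c'+1, \qquad k_{a+1} = q(k_a - m'_a - c').
\]
They are nonnegative, since
\[
	q^{b-a-1}k_{a+1} = 2c' + 1 - \sum_{s=b}^{a} (m'_s + c')q^{b-s} \geq 0.
\]
Restricting Lemma~\ref{lem:circle}(1) along $\lambda_{a+1}$ gives $m'_a\lambda_a \oplus k_{a+1}\lambda_{a+1} \preceq_{F'} k_a\lambda_a$. Combining these relations and using $m'_n \leq k_n$, we find that
\[
	\bigoplus_{a = a_0}^{n} m_a\lambda_a \preceq_{F'} k_b\lambda_b \preceq_{F'} \lambda_1
\]
for all $n \geq a_0$. Lemma~\ref{lem:nakayama} now gives $\bigoplus_{a=a_0}^n m_a \lambda_a \preceq_F (c+1)\lambda_1$. Thus $j = c + 1 + \sum_{a < a_0} m_a$ works.

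For (2), define $k_1 = i$ and $k_{a+1} = p(k_a - m_a)$. These integers are nonnegative, and the same argument using Lemma~\ref{lem:circle}(3) gives $V_n \preceq_{\S/p} i\lambda_1$. We apply Lemma~\ref{lem:nakayama} with $F = \S_{(p)}$, $v = p$, and $c = 1$. For this, we must show that $pe$ vanishes $p$-locally on $S((i+2)\lambda_1)$. The Thom spectrum of $-\lambda_1$ over the lens space $S((i+2)\lambda_1)/C_p$ has dimension $2i+1 < 2p-3$. Maps from it to $\S_{(p)}$ are therefore detected in $\Z_{(p)}$-cohomology, where $pc_1(\lambda_1) = 0$.
\end{proof}

\section{The range of the comparison} \label{sec:range}
In this section, we prove Theorem~\ref{thm:B} and the equivalence of (1) and (3) in Theorem~\ref{thm:A}. Both directions use the following polygonic spectra.

\begin{construction}
Call a representation $V$ of $\Z$ admissible if it is a sum of characters of finite order, each occurring finitely often. Applying $\LL\Sigma^\infty$ to the pointed $\Z$-space $\colim_n S^{V^{n\Z}}$ gives a polygonic spectrum $S^V$ with $(S^V)_n = S^{V^{n\Z}}$, together with a map $e_V : \S \to S^V$. On $\langle n \rangle$, it agrees with the image of the representation sphere of $V^{n\Z}$ under~\eqref{eq:inflate}. Hence $S^V$ is invertible by Theorem~\ref{thm:KMN}(1), and we may define $S^V$ for differences of admissible representations. The shift $\sh_d S^V$ is the sphere of the restriction of $V$ to $d\Z \cong \Z$.
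\end{construction}

For every prime $p$, there are maps under $\S$
\begin{equation} \label{eq:compare}
	S^{\lambda_1} \to \tP^{\otimes 2} \qquad \text{and} \qquad \tP|_{\langle p^\infty \rangle} \to S^{\lambda_1}|_{\langle p^\infty \rangle}.
\end{equation}
The first exists because $S(\lambda_1)$ consists of two cells of type $\Z/p$, each annihilated by $\eta$, so that $\eta^{\otimes 2}$ vanishes on it. The second is induced by $\Z/p \subseteq S(\lambda_1)$, since the other orbits of $P$ vanish on $\langle p^\infty \rangle$.

\subsection{Sufficiency}
We first pass from the groups $C_{p^n}$ to their limit.

\begin{lemma} \label{lem:limit}
Let $V = \bigoplus_{a \geq 1} m_a\lambda_a$, and let $F$ be a finite $p$-local spectrum such that $V_n \preceq_F j\lambda_1$ for all $n$. If $Y \in \PgcSp_{\langle p^\infty \rangle}$ is $p$-complete, then $Y \otimes F \to Y \otimes F \otimes \tP^{\otimes 2j}$ factors through $Y \otimes F \otimes S^V$.
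\end{lemma}

\begin{proof}
Let $Z$ be the fiber of $e_V$, which is dualizable. The composite $Z \to \S \to S^{j\lambda_1}$ defines a class in $\pi_0\TR(B)$, where
\[
	B = (DZ \otimes S^{j\lambda_1} \otimes \End(F) \otimes \S^\wedge_p)|_{\langle p^\infty \rangle}
\]
and $\S^\wedge_p$ is the $p$-complete sphere spectrum. We have $\TR(B) \simeq \lim_n \TR(B|_{\langle p^n \rangle})$, and our class vanishes in each term of this tower by assumption. Each $B_{p^a}$ is the $p$-completion of a finite spectrum. By Theorem~\ref{thm:KMN}(1), the homotopy groups of $\TR(B|_{\langle p^n \rangle})$ are therefore finitely generated $\Z_p$-modules. Their $\lim^1$ vanishes by compactness, so the class is zero.

Since $Y$ is $p$-complete, the map $Y \to Y \otimes \S^\wedge_p$ has a retraction. Hence $Y \otimes F \otimes Z \to Y \otimes F \otimes S^{j\lambda_1}$ is null, and $Y \otimes F \otimes e^j$ factors through $Y \otimes F \otimes S^V$. Compose with the $j$th tensor power of the first map in~\eqref{eq:compare}.
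\end{proof}

\begin{proposition} \label{prop:sufficient}
The numerical conditions in Theorems~\ref{thm:A} and~\ref{thm:B} imply that the respective counits are equivalences.
\end{proposition}

\begin{proof}
Replacing $Y$ by $\sh_d Y$ and $f$ by $f(d \cdot -)$, we need only consider degree one. By Lemma~\ref{lem:telescope}, we may assume that $Y_1 \simeq 0$. For each prime $p$, put $V(p) = \bigoplus_{a \geq 1} f(p^a)\lambda(p^a)$. Then $Y^{(p)} \otimes S^{V(p)}$ is connective in every degree and zero in degree one.

In the situation of Theorem~\ref{thm:B}, Proposition~\ref{prop:reduction} gives $\Psi(Y \otimes F) \simeq \Psi(Y^{(p)} \otimes F)$. This vanishes by Proposition~\ref{prop:divisibility}(1), Lemma~\ref{lem:limit}, and Corollary~\ref{cor:criterion}.

In the situation of Theorem~\ref{thm:A}, choose an integer $i$ which bounds all the sums $\sum_a f(p^a)p^{1-a}$. Apply Proposition~\ref{prop:divisibility}(2) to the primes $p \geq i+3$, and Proposition~\ref{prop:divisibility}(1) to the finitely many other primes. We obtain a single $j$ such that $V(p)_n \preceq_{\S_{(p)}} j\lambda(p)$ for all $p$ and $n$. The product of the factorizations of Lemma~\ref{lem:limit} is a factorization
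\[
	\prod_p Y^{(p)} \to \prod_p \big(Y^{(p)} \otimes S^{V(p)}\big) \to \Big(\prod_p Y^{(p)}\Big) \otimes \tP^{\otimes 2j}
\]
of the canonical map. Thus $\Psi(Y) \simeq 0$ by Corollary~\ref{cor:criterion} and Proposition~\ref{prop:reduction}.
\end{proof}

\subsection{Necessity}
The converse rests on the valuations of the torsion points of a formal group of height $h+1$.

\begin{lemma} \label{lem:obstruction}
Let $V = V^+ - V^-$ be a difference of admissible representations without trivial summands. Let $m_a \in \Z$ be the total multiplicity in $V$ of the characters of order $p^a$. Let $F$ be a finite $p$-local spectrum of type $h$, and put $A = \End(F)$ and $q = p^{h+1}$. Suppose that there is a map
\[
	\S \to (S^{-V} \otimes \tP^{\otimes j} \otimes A)|_{\langle p^\infty \rangle}
\]
which is the unit of $A$ in degree one. Then $\sum_{a=1}^n m_a q^{1-a} \leq j$ for every $n \geq 1$.
\end{lemma}

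\begin{proof}
By~\eqref{eq:compare}, we obtain $x : \S \to (S^{j\lambda_1 - V} \otimes A)|_{\langle p^n \rangle}$, which is the unit in degree one. The two maps
\[
	e_{V^+} x, \ \ e_{V^-} e^j \ : \ \S \to (S^{j\lambda_1 + V^-} \otimes A)|_{\langle p^n \rangle}
\]
agree in degree one, and their target is uniformly bounded below. By Theorem~\ref{thm:KMN}(4) and Lemma~\ref{lem:telescope}, their difference is annihilated by a power of $\eta$. Using~\eqref{eq:compare} again, we find an integer $k$ with
\begin{equation} \label{eq:relation}
	e^k e_{V^+} x = e^{k+j} e_{V^-}.
\end{equation}

Let $E$ be the Morava $E$-theory of the Honda formal group of height $h+1$ over $\F_p$. Write $E^0 = \Z_p[\![u_1, \ldots, u_h]\!]$ and $u_0 = p$. The ring $\Lambda = E^0(\mathrm{B}C_{p^n}) = E^0[\![z]\!]/[p^n](z)$ is finite free over $E^0$, where $z$ is the Euler class of $\lambda_n$. Evaluate $x$ in degree $p^n$ and apply the Thom isomorphism. This gives an element $\xi$ of the finite $\Lambda$-algebra $\Lambda \otimes_{E^0} E_0A$, which satisfies~\eqref{eq:relation} for the $E$-theory Euler classes of $C_{p^n}$-representations. In particular, $\xi$ is integral over $\Lambda$.

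The ring $\mathcal{O} = E^0/(u_0, \ldots, u_{h-1})$ is a complete discrete valuation ring with uniformizer $u_h$. Let $\Omega$ be an algebraic closure of its fraction field, with valuation $\nu$ normalized by $\nu(u_h) = 1$. Over $\mathcal{O}$, we can write
\[
	[p](z) = u_h z^{p^h}\alpha(z) + z^{q}\beta(z)
\]
with units $\alpha$ and $\beta$ of $\mathcal{O}[\![z]\!]$. By Weierstrass preparation, there are nonzero $z_a \in \Omega$ of positive valuation with $[p](z_1) = 0$ and $[p](z_{a+1}) = z_a$. We have $\nu(z_1) = 1/(q - p^h)$. If $\nu(y) \geq \nu(z_1)$, then $\nu([p](y)) > \nu(z_1)$. If $0 < \nu(y) < \nu(z_1)$, then $\nu([p](y)) = q\nu(y)$. It follows by induction that
\[
	\nu(z_a) = q^{1-a}\nu(z_1).
\]
The homomorphism $\Lambda \to \Omega$ with $z \mapsto z_n$ lands in the valuation ring. It sends the Euler class of a character of order $p^a$ to $[s](z_a)$ for some $s$ prime to $p$, and this element has valuation $\nu(z_a)$.

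Since $A$ has type $h$, the elements $u_0, \ldots, u_{h-1}$ act nilpotently on $E_0A$, while $u_h$ does not. Hence the $\Omega$-algebra $\Omega \otimes_{E^0} E_0A$ is nonzero. By~\eqref{eq:relation}, the image of $\xi$ in this algebra is a scalar of valuation
\[
	\Big( j - \sum_{a=1}^n m_a q^{1-a} \Big)\nu(z_1).
\]
This scalar is integral over the valuation ring, so its valuation is nonnegative.
\end{proof}

\begin{proposition} \label{prop:necessary}
The numerical conditions in Theorems~\ref{thm:A} and~\ref{thm:B} are necessary for the respective counits to be equivalences.
\end{proposition}

\begin{proof}
Fix $d$. Put $g_{p,0} = 0$ and $g_{p,a} = \lfloor f(dp^a)/2 \rfloor$ for $a \geq 1$. Let $T$ be the set of divisors of the integers $dp^a$, for all $p$ and $a$, and define
\[
	Y = S^{-W}|_T, \qquad W = \sum_p \sum_{a \geq 1} (g_{p,a} - g_{p,a-1})\lambda(dp^a).
\]
Then $Y_{dp^a}$ is a sphere of dimension $-2g_{p,a}$, and every other $Y_n$ is $\S$ or zero. Thus $Y \in \PgcSp_{\geq -f}$. On $\langle p^\infty \rangle$, the shift $\sh_d Y$ agrees with $S^{-V}$ for $V = \sum_a (g_{p,a} - g_{p,a-1})\lambda_a$.

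Suppose that the counit is an equivalence for $Y \otimes F$. Then it is also an equivalence for $Y \otimes \End(F)$, which lies in the thick subcategory generated by $Y \otimes F$. By Lemma~\ref{lem:telescope}, the unit of $\End(F)$ lifts to a map $\S \to \sh_d Y \otimes \tP^{\otimes j} \otimes \End(F)$ for some $j$. With $q = p^{h+1}$, Lemma~\ref{lem:obstruction} and summation by parts give
\[
	j \geq \sum_{a=1}^n (g_{p,a} - g_{p,a-1})q^{1-a} \geq (1 - q^{-1})\sum_{a=1}^n g_{p,a}q^{1-a}
\]
for all $n$. Since $f(dp^a) \leq 2g_{p,a} + 1$ and $q \geq 2$, we conclude that $\sum_a f(dp^a)q^{1-a} \leq 4j+2$.

Suppose instead that the counit is an equivalence for $Y$. Then $1 \in \pi_0\S$ lifts to a map $\S \to \sh_d Y \otimes \tP^{\otimes j}$. The preceding estimate applies to $F = \S_{(p)}$ with this same $j$ for every $p$, which gives condition (3) of Theorem~\ref{thm:A}.
\end{proof}

Together, Propositions~\ref{prop:sufficient} and~\ref{prop:necessary} prove Theorem~\ref{thm:B} and the equivalence of (1) and (3) in Theorem~\ref{thm:A}.

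\section{The essential image of TR} \label{sec:image}
To finish the proof of Theorem~\ref{thm:A}, we show that geometric fixedpoints are conservative on all $\HH\Z$-modules in $\QSp$. We begin with two consequences of the existence of infinite sums of transfers. The second is Kaledin's argument~\cite[Proposition 3.5]{Kal14}, as reproduced in~\cite[Proposition 4.25]{KMN23}.

\begin{lemma} \label{lem:swindle}
Let $X \in \QSp$.
\begin{enumerate}
	\item For every prime $p$, the limit of the spectra $X^{p^a\Z}$ along the transfers is zero.
	\item If the transfer $\prod_p X^{dp\Z} \to X^{d\Z}$ is surjective on homotopy groups for every $d$, then $X \simeq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), put $I = \coprod_{a \geq 0} \Z/p^a$. Let $\sigma$ be the span $I \leftarrow \coprod_{a \geq 1} \Z/p^a \to I$ given by the inclusion and by the projections $\Z/p^a \to \Z/p^{a-1}$. The middle term of $\sigma^k$ is $\coprod_{a \geq k} \Z/p^a$. Hence $\tau = \coprod_{k \geq 0} \sigma^k$ is a span of quasifinite sets, and $\tau \cong 1 \amalg \sigma\tau \cong 1 \amalg \tau\sigma$. It follows that $1 - \sigma$ is invertible on $X(I) = \prod_a X^{p^a\Z}$. The fiber of this map is the limit in question.

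For (2), let $I_0 = \Z/d$ and $x_0 \in \pi_\ast X(I_0)$. Define $I_{k+1} \to I_k$ by replacing each orbit $\Z/m$ by $\coprod_p \Z/mp$. Choose $x_{k+1} \in \pi_\ast X(I_{k+1})$ with transfer $x_k$. The set $\coprod_{k \geq 1} I_k$ is quasifinite, so $(x_k)_{k \geq 1}$ has a transfer $y \in \pi_\ast X(I_0)$. Factoring this transfer through the maps $I_k \to I_{k-1}$ gives $y = x_0 + y$. Thus $x_0 = 0$.
\end{proof}

\begin{proposition} \label{prop:conservative}
If $X \in \QSp$ satisfies $\LL X \simeq 0$, then $\HH\Z \otimes X \simeq 0$.
\end{proposition}

\begin{proof}
It suffices to prove that $\HH k \otimes X \simeq 0$ for $k = \Q$ and for each $k = \F_p$. As $\LL$ preserves colimits, we may assume that $X$ is an $\HH k$-module with $\LL X \simeq 0$, and we must show that $X \simeq 0$. These assumptions pass to $i_d^\star X$. By Lemma~\ref{lem:swindle}(2), it is therefore enough to show that $X(P) \to X^{\Z}$ is surjective on homotopy groups.

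Let $Q$ be the set of primes which are invertible in $k$, let $N$ be the cofiber of the map $u_Q$ of Construction~\ref{con:projector}, and put $X' = X \otimes N$. The action of $u_Q$ on $X^{\Z}$ factors through the transfer from $X(P)$, so it suffices to show that $(X')^{\Z} \simeq 0$. If $n$ has a prime factor in $Q$, then $N \otimes \Sigma^\infty_+ \Z/n$ has vanishing geometric fixedpoints. It is connective, being built by colimits from suspension spectra, so it is zero by Theorem~\ref{thm:KMN}(4). Hence $(X')^{n\Z} \simeq 0$ for all such $n$. If $k = \Q$, we obtain $(X')^{\Z} \simeq (X')^{\Phi\Z} \simeq 0$ from Theorem~\ref{thm:KMN}(3).

Now let $k = \F_p$, and write $B_a = (X')^{p^a\Z}$, an $\HH\F_p$-module with $C_{p^a}$-action. Apply Theorem~\ref{thm:KMN}(3) to $i_{p^a}^\star X'$. Only the subsets $(\Z/p)^{\times \bullet + 1}$ of $P^{\times \bullet + 1}$ contribute. Since $\LL X' \simeq 0$, the transfer $(B_{a+1})_{\h C_p} \to B_a$ is therefore an equivalence. The transfers and the $p$th power maps assemble the cofiber sequences
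\[
	(B_a \otimes \Sigma^\infty_+ S(\lambda_a))_{\h C_{p^a}} \to (B_a)_{\h C_{p^a}} \to (B_a \otimes S^{\lambda_a})_{\h C_{p^a}}
\]
into a cofiber sequence of towers. The middle tower is constant with value $B_0$.

The maps $z \mapsto z^{p^a}$ identify the quotients $S(\lambda_a)/C_{p^a}$ compatibly with $\mathrm{B}\Z$, so the left hand tower is $\{(B_a)_{\h\Z}\}$. Since $(-)_{\h\Z}$ is a finite colimit, the limit of this tower is zero by Lemma~\ref{lem:swindle}(1). The transition maps of the right hand tower are null. Indeed, $\HH\F_p \otimes S^{\lambda_{a+1}} \to \HH\F_p \otimes S^{\lambda_a}$ is the double suspension of a map of discrete $\F_p[C_{p^{a+1}}]$-modules, and that map is multiplication by $p$. We conclude that $B_0 \simeq 0$.
\end{proof}

\begin{lemma} \label{lem:local}
If $Y$ is degreewise bounded below, then $\uTR(Y)$ is $\HH\Z$-local. In particular, every uniformly bounded below object of $\QSp$ is $\HH\Z$-local.
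\end{lemma}

\begin{proof}
Bounded below spectra are $\HH\Z$-local. Hence so are the spectra $Y_n$ and, by the norm sequence, the spectra $Y_{pn}^{\tate C_p}$. If $\HH\Z \otimes A \simeq 0$, then each $(\LL A)_n$ is $\HH\Z$-acyclic. The spectrum $\map(A, \uTR(Y)) \simeq \map(\LL A, Y)$ is an equalizer of products of the spectra $\map((\LL A)_n, Y_n)^{\h C_n}$ and $\map((\LL A)_n, Y_{pn}^{\tate C_p})^{\h C_n}$ by~\cite[Proposition 2.10]{KMN23}, so it vanishes. The last assertion follows from Theorem~\ref{thm:KMN}(4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We have shown that (1) and (3) are equivalent, and (2) clearly implies (1). Assume (1). By Lemma~\ref{lem:local}, the functor $\uTR$ carries $\PgcSp_{\geq -f}$ into the subcategory in (2), and the counit is an equivalence. Let $X$ satisfy $\LL X \in \PgcSp_{\geq -f}$. By the triangle identity, $\LL$ annihilates the fiber of the unit $X \to \uTR(\LL X)$. This fiber is $\HH\Z$-acyclic by Proposition~\ref{prop:conservative}. Thus the unit is the $\HH\Z$-localization of $X$, and it is an equivalence precisely if $X$ is $\HH\Z$-local.
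\end{proof}

\section{THH with nonconnective coefficients} \label{sec:THH}
In this section, we prove Theorem~\ref{thm:C}. The terms of $\THH(R,M)$ need not be bounded below if $R$ is an arbitrary $\Z$-algebra, so we first show that a suitable module structure can replace all connectivity assumptions.

\begin{proposition} \label{prop:unbounded}
Let $F$ be a finite $p$-local spectrum of type $h$ with a $v_h$-self map $v$. Let $\S \to K$ be a map of spectra such that $K \otimes F/v$ is bounded above. Let $Y$ be any polygonic spectrum such that $Y \to K \otimes Y$ has a retraction. Then the counit $\LL\uTR(Y \otimes F) \to Y \otimes F$ is an equivalence.
\end{proposition}

\begin{proof}
The hypothesis on $Y$ is preserved by shifts and by tensor products with arbitrary polygonic spectra. By Lemmas~\ref{lem:telescope} and~\ref{lem:projector}, it suffices to prove that $\Psi(Y \otimes F) \simeq 0$ when $Y$ is supported on $\{p, p^2, \ldots\}$. Using the map $Y \to Y|_{\langle p \rangle}$, we can treat separately the case where $Y$ is concentrated in degree $p$ and the case where $Y_p \simeq 0$.

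If $W$ is concentrated in degree $p$, then $\TR(W)$ is the fiber $(W_p)_{\h C_p}$ of $W_p^{\h C_p} \to W_p^{\tate C_p}$, with no boundedness assumption. Homotopy orbits preserve colimits, and $\eta$ is null on underlying spectra in degree $p$. Thus $\Psi(W) \simeq 0$ by Lemma~\ref{lem:telescope}.

For the second case, give $B = K \otimes \End(F)$ the trivial $C_{p^2}$-action. The fiber of $B \to K \otimes A_v$ is bounded above, since $K \otimes F/v$ is. The Tate fixpoint lemma~\cite[Lemma I.2.2]{NS18} states that $((-)^{\h C_p})^{\tate C_p}$ vanishes on bounded above spectra with $C_{p^2}$-action. Therefore
\[
	\colim_j \, (S^{j\lambda_1} \otimes B)^{\h C_{p^2}} \simeq (B^{\h C_p})^{\tate C_p} \simeq ((K \otimes A_v)^{\h C_p})^{\tate C_p}.
\]
The last term is a module over $A_v^{\tate C_p}$, so it is zero by~\eqref{eq:kuhn}. Hence for some $j$, the map
\[
	\Sigma^\infty_+ \mathrm{E}C_{p^2} \otimes F \to S^{j\lambda_1} \otimes K \otimes F
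\]
induced by $e^j$ is null in $\Sp^{C_{p^2}}$. Apply~\eqref{eq:inflate} and tensor with $Y$. Since $Y$ is supported on multiples of $p^2$, we have $Y \otimes \Sigma^\infty_+ \mathrm{E}C_{p^2} \simeq Y$. Using the retraction, we see that $Y \otimes F \otimes e^j$ is null. We conclude by~\eqref{eq:compare} and Corollary~\ref{cor:criterion}.
\end{proof}

\begin{corollary}
The adjunction $\LL \dashv \uTR$ induces an equivalence between the $\infty$-categories of all $\HH\Z_{(p)}$-modules in $\QSp$ and in $\PgcSp$.
\end{corollary}

\begin{proof}
The counit is an equivalence by Proposition~\ref{prop:unbounded} with $K = \HH\Z$ and $F = \S_{(p)}$. The left adjoint is conservative by Proposition~\ref{prop:conservative}.
\end{proof}

The polygonic spectrum $\THH(R,M)$ is constructed in~\cite[\textsection 6]{KMN23} from cyclic bar constructions and the lax symmetric monoidal Tate diagonal. It is thus a symmetric monoidal functor of the pair $(R,M)$ (cf.~\cite[\textsection 2]{DKNP23}). For $M = R$, edgewise subdivision identifies it with the constant polygonic spectrum of the cyclotomic spectrum $\THH(R)$.

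\begin{proof}[Proof of Theorem~\ref{thm:C}]
For the positive assertions, we show that the counit is an equivalence after tensoring with $\S/p$ for every $p$. In case (1), let $M$ be $(-c)$-connective with $c \geq 0$. Then $\THH(R, M^{\otimes_R n})$ is $(-cn)$-connective. Since $\sum_a cdp^a \cdot p^{-2a} < \infty$, Theorem~\ref{thm:B} applies with $F = \S/p$.

In case (2), the polygonic spectrum $Y = \THH(R,M)$ is a module over $\THH(\Z,\Z)$. Put $K = \TC(\Z)$, the spectrum of cyclotomic maps $\S \to \THH(\Z)$. Evaluation gives a unital map $K \otimes \S \to \THH(\Z,\Z)$, and hence a retraction of $Y \to K \otimes Y$. If $v$ is a $v_1$-self map of $\S/p$, then $\TC(\Z) \otimes (\S/p)/v$ is bounded above by the calculations of B\"okstedt--Madsen~\cite{BM94} and Rognes~\cite{Rog99}; see also~\cite{HW22}. Thus Proposition~\ref{prop:unbounded} applies.

Finally, let $\rho$ be the representation of $\Z$ on the periodic functions $\Z \to \mathbb{C}$. It contains each character of finite order once, and $S^{\rho^{n\Z}} = (S^2)^{\wedge n}$. On suspension spectra, the Tate diagonal is induced by the diagonal of spaces (cf.~\cite[Lemma IV.3.1]{NS18}). Therefore $\THH(\S, \Sigma^2\S) \simeq S^{\rho}$. By monoidality, for $R = \S$ or $R = \S_{(p)}$ we obtain
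\[
	\Sigma^2\THH(R, \Sigma^{-2}R) \simeq S^{-\bar\rho} \otimes R,
\]
where $\bar\rho$ is the sum of the nontrivial characters in $\rho$. Suppose that the counit in degree one is surjective on $\pi_{-2}$. Then Lemma~\ref{lem:telescope} provides a map as in Lemma~\ref{lem:obstruction} for $V = \bar\rho$, $F = \S_{(p)}$, and some $j$. Here $m_a = p^{a-1}(p-1)$, so $n(p-1) \leq j$ for every $n$. This is a contradiction.
\end{proof}

\end{document}
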